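\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\euler}{\chi_{\mathrm{top}}}
\newcommand{\fin}{\hfill$\lrcorner$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the multidegree formula for toric polar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
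Fassarella, Medeiros and Salom\~ao proved that the signed multidegrees of the toric polar map of a projective hypersurface are the coefficients of the Chern--Schwartz--MacPherson class of its complement in the torus. We give a short proof, valid for every hypersurface, that makes no use of characteristic cycles. On a log resolution, the graph of the map is a component of the zero scheme of a section of a vector bundle. Generic smoothness and one nonzero residue show that the other components contribute nothing after push-forward.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Let $f\in\C[x_0,\dotsc,x_n]$ be a nonzero homogeneous polynomial of degree $k\geq1$, where $n\geq 1$. Its \emph{toric polar map} is
\begin{align*}
T_f\colon \PP^n&\dashrightarrow\PP^n\\
x&\mapsto (x_0f_{x_0}(x):\cdots:x_nf_{x_n}(x)).
\end{align*}
Write $D=V(f)$ and $\Hcal=V(x_0\dotsb x_n)$. Following T.~Fassarella, N.~Medeiros and R.~Salom\~ao \cite{FMS22}, we call
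\[
\Ucal=\PP^n\setminus(D\cup\Hcal)
\]
the \emph{standard complement} of $D$. Let $\Gamma\subset\PP^n\times\PP^n$ be the closure of the graph of $T_f$, and let $h$ and $\eta$ be the hyperplane classes of the source and the target. The \emph{multidegrees} $d_0,\dotsc,d_n$ of $T_f$ are defined by
\begin{equation}\label{eq-multidegrees}
[\Gamma]=\sum_{i=0}^n d_i\,h^i\eta^{n-i}\qquad\in A_n(\PP^n\times\PP^n).
\end{equation}

For the gradient map of $f$, P.~Aluffi \cite[Theorem~2.1]{Alu03} showed that the multidegrees determine the Chern--Schwartz--MacPherson (CSM) class of $\PP^n\setminus D$. The toric counterpart is the main result of \cite{FMS22}, and it is the statement we prove here.

\begin{theorem}[{\cite[Theorem~1.2]{FMS22}}]\label{thm-main}
With the notation above,
\begin{equation}\label{eq-main}
\csm(\one_\Ucal)=\sum_{i=0}^n(-1)^id_i\,[\PP^{n-i}]\qquad\in A_*\PP^n.
\end{equation}
In terms of the Segre class of the subscheme $\Tcal(D)=V(x_0f_{x_0},\dotsc,x_nf_{x_n})$, this reads
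\begin{equation}\label{eq-segre}
\csm(\one_\Ucal)=c(\Ocal(D))^{-1}\cap\big(1-s(\Tcal(D),\PP^n)^\vee\otimes\Ocal(D)\big)\qquad\in A_*\PP^n.
\end{equation}
\end{theorem}

The operations $^\vee$ and $\otimes$ are recalled in \S\ref{subsection-segre}. The hypersurface may be reducible or nonreduced, with any singularities and in any position with respect to $\Hcal$.

\smallskip

We know of two earlier proofs. The original one passes to the $k$-fold covering $\{f=1\}$ of $\Ucal$ and applies a theorem of L.~Maxim, J.~I.~Rodriguez, B.~Wang and L.~Wu on Chern--Mather classes of very affine varieties \cite[Theorem~1.3]{MRWW22}. That theorem rests on the microlocal description of CSM classes, and on V.~Ginsburg's formula for the characteristic cycle of a direct image under an open embedding \cite{Gin86}, in a version proved with logarithmic $\mathcal D$-modules \cite{WZ21}. The second proof is due to X.~Liao and X.~Zhang \cite{LZ25}, who extend the result from $\Hcal$ to a class of free divisors. They avoid logarithmic $\mathcal D$-modules, but still work with characteristic cycles and Ginsburg's formula.

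The proof below uses resolution of singularities, generic smoothness, the defining properties of the CSM class and elementary intersection theory. On a log resolution $X$ of $D\cup\Hcal$, the CSM class of $\Ucal$ is given, up to signs, by the Chern classes of the bundle of logarithmic $1$-forms. We consider the locus in $X\times\PP^n$ where the form
\[
\sum_{i=0}^n y_i\,d\log(x_i^k/f)
\]
vanishes. Over $\Ucal$ it is the graph of $T_f$. Over the boundary it can be large, but we show that this part has an image of dimension less than $n$ in $\PP^n\times\PP^n$. The theorem follows by pushing forward a top Chern class.

This framework is J.~Huh's. He introduced such an incidence locus for smooth very affine varieties in \cite[\S2]{Huh13}, and related critical points to the whole CSM class under the \emph{sch\"on} hypothesis, a genericity condition at infinity \cite[Theorem~2]{Huh13}. Residues are used to keep the zeros of a single general form off the boundary in \cite{Sil96}, \cite[\S2]{Huh13} and \cite[\S2]{FMS22}; this computes $d_n$. The idea of discarding boundary components by push-forward appears in Huh's work on Schubert cells \cite[\S4]{Huh16}, see also \cite{LSY26}, where it relies on a group action. What we add is the dimension estimate of Lemma~\ref{lemma-boundary}, which needs neither genericity nor a group action.

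\smallskip

Section~\ref{section-forms} describes the vanishing locus, and Section~\ref{section-csm} deduces Theorem~\ref{thm-main}. In Section~\ref{section-applications} we note that the same argument proves the smooth case of \cite[Theorem~1.3]{MRWW22}.

\section{Logarithmic forms on the standard complement}
\label{section-forms}

We first fix notation. By Hironaka's theorem \cite{Hir64} there are a smooth irreducible projective variety $X$ and a morphism $\pi\colon X\to\PP^n$ which is an isomorphism over $\Ucal$, such that
\[
B=\pi^{-1}(D\cup\Hcal)_{\mathrm{red}}
\]
is a simple normal crossing divisor. Let $B_j$ be its components. Each intersection $B_I=\bigcap_{j\in I}B_j$ is empty or smooth of codimension $\#I$; we put $B_\emptyset=X$. We identify $\Ucal$ with $X\setminus B$, and omit $\pi^*$ in front of functions and forms.

Let $\Omega=\Omega^1_X(\log B)$. If $t_1,\dotsc,t_n$ are local coordinates centered at $p\in X$ in which $B=V(t_1\dotsb t_r)$, then this vector bundle has the local frame
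\begin{equation}\label{eq-frame}
\frac{dt_1}{t_1},\dotsc,\frac{dt_r}{t_r},\ dt_{r+1},\dotsc,dt_n.
\end{equation}
An invertible regular function $g$ on $\Ucal$ can be written near $p$ as $u\,t_1^{m_1}\dotsb t_r^{m_r}$, with $u$ a unit and the $m_j$ integers. Hence
\begin{equation}\label{eq-residue}
d\log g=\sum_{j=1}^r m_j\frac{dt_j}{t_j}+\frac{du}{u}
\end{equation}
is a section of $\Omega$. For $j\leq r$, its coefficient on $dt_j/t_j$ is $m_j+t_ju_{t_j}/u$, which takes the value $m_j$ at $p$.

For $y\in\C^{n+1}$ define
\[
\omega_y=\sum_{i=0}^n y_i\,d\log(x_i^k/f)\qquad\in H^0(X,\Omega).
\]
Setting $z_i=x_i/x_0$, $F=f/x_0^k$ and $y_+=y_0+\dotsb+y_n$, we have
\begin{equation}\label{eq-omega}
\omega_y=k\sum_{i=1}^n y_i\,d\log z_i-y_+\,d\log F.
\end{equation}
In particular, every linear combination of $d\log z_1,\dotsc,d\log z_n$ and $d\log F$ with constant coefficients is of the form $\omega_y$.

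Being linear in $y$, the family $\omega_y$ is a section $\omega$ of the rank $n$ bundle $\Omega\boxtimes\Ocal(1)$ on $X\times\PP^n$. Let $Z$ be its zero scheme, and put
\[
Z_\Ucal=Z\cap(\Ucal\times\PP^n),\qquad Z_B=Z\cap(B\times\PP^n).
\]
Finally, let $\Pi=\pi\times\mathrm{id}\colon X\times\PP^n\to\PP^n\times\PP^n$.

\begin{lemma}\label{lemma-graph}
The map $T_f$ is regular on $\Ucal$, and $Z_\Ucal$ is the graph of $T_f|_\Ucal$, as a scheme.
\end{lemma}

\begin{proof}
The functions $\tau_i=x_if_{x_i}/(kf)$ are regular on $\Ucal$, and $\tau_0+\dotsb+\tau_n=1$ by Euler's formula. So $T_f=(\tau_0:\cdots:\tau_n)$ is regular there. Since $d\log F=k\sum_{i=1}^n\tau_i\,d\log z_i$, equation \eqref{eq-omega} becomes
\[
\omega_y=k\sum_{i=1}^n(y_i-y_+\tau_i)\,d\log z_i.
\]
The forms $d\log z_i$ are a frame over $\Ucal$, so $Z_\Ucal$ is defined by $y_i=y_+\tau_i$ for $i=1,\dotsc,n$. Subtracting the sum of these equations from $y_+$ gives $y_0=y_+\tau_0$ as well. Thus $y_+$ has no zero on $Z_\Ucal$, and in the chart $y_+=1$ the equations are $y_i=\tau_i(x)$.
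\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemma-boundary}
The closed set $\Pi(Z_B)\subset\PP^n\times\PP^n$ has dimension at most $n-1$.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of $\Pi(Z_B)$, let $Y\subset\pi(B)$ be its image under the first projection, and let $e=\dim Y$. For $x\in Y$, the fiber $W_x$ is a nonempty closed subset of $\PP^n$ of dimension at least $\dim W-e$. We shall find a point $x\in Y$ and a linear space $\PP^e\subset\PP^n$ disjoint from $W_x$. This forces $\dim W_x\leq n-e-1$, and so $\dim W\leq n-1$.

\smallskip
\emph{The point.} The definition of $\omega_y$ treats all indices alike. After renumbering, we may therefore assume that $Y$ meets the chart $A=\{x_0\neq0\}$ and that $z_1,\dotsc,z_e$ form a transcendence basis of the function field of $Y$. In other words, the projection
\[
q=(z_1,\dotsc,z_e)\colon A\to\C^e
\]
is dominant on $Y\cap A$. By generic smoothness \cite[III.10.7]{Har77}, there is a dense open set $G\subset(\C^*)^e$ such that each of the finitely many maps
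\[
q\circ\pi\colon B_I\cap\pi^{-1}(A)\to\C^e
\]
is a submersion at all points lying over $G$. Choose $x\in Y\cap A$ with $q(x)\in G$. (If $e=0$, then $x$ is the only point of $Y$.) Note that $\pi^{-1}(x)$ is nonempty and contained in $B$.

\smallskip
\emph{The linear space.} Let $g=z_1\dotsb z_nF$. This function is regular on $\pi^{-1}(A)$, where it vanishes exactly along $B$. We claim that, for \emph{every} $p\in\pi^{-1}(x)$, the sections
\begin{equation}\label{eq-independent}
d\log g,\ d\log z_1,\dotsc,d\log z_e
\end{equation}
are linearly independent in the fiber of $\Omega$ at $p$.

Let $t_1,\dotsc,t_r$ be local equations of the components of $B$ through $p$; here $r\geq1$. By the choice of $x$, the differentials of $z_1,\dotsc,z_e$ at $p$ are independent on $V(t_1,\dotsc,t_r)$. So we can complete $t_1,\dotsc,t_r$ to a coordinate system with $t_{r+i}=z_i-z_i(p)$ for $i=1,\dotsc,e$. In the frame \eqref{eq-frame}, the value of $d\log z_i$ at $p$ is a nonzero multiple of $dt_{r+i}$. On the other hand, by \eqref{eq-residue}, the coefficient of $d\log g$ on $dt_1/t_1$ at $p$ is the order of $g$ along $V(t_1)$, which is positive. The claim follows.

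By \eqref{eq-omega}, the sections \eqref{eq-independent} are $\omega_{w_0},\dotsc,\omega_{w_e}$ for some $w_0,\dotsc,w_e\in\C^{n+1}$. By the claim, these vectors span a linear space $\PP^e\subset\PP^n$, and for $y\in\PP^e$ the section $\omega_y$ has no zero on $\pi^{-1}(x)$. Hence this $\PP^e$ is disjoint from $W_x$.
\end{proof}

\begin{remark}
The estimate is sharp, and it fails for $Z_B$ itself. Suppose that $n\geq2$ and that $\pi$ contracts a component $B_1$ to a point $x\in D\setminus\Hcal$. If $y_+=0$, then near $x$ we have $\omega_y=d\varphi$, with $\varphi$ holomorphic and $\varphi(x)=0$. Locally on $X$ we can write $\varphi=t\psi$, where $t$ is an equation of $B_1$. Then $\omega_y=t(\psi\,dt/t+d\psi)$ vanishes along $B_1$ as a section of $\Omega$. So $Z_B$ contains $B_1\times\{y_+=0\}$, which has dimension $2n-2$, while its image has dimension $n-1$.
\fin
\end{remark}

\section{The CSM class and the multidegrees}
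\label{section-csm}

\subsection{Basic facts}

By R.~MacPherson's theorem \cite{Mac74}, \cite[Example~19.1.7]{Ful98}, every constructible function $\gamma$ on a complete variety $M$ has a class $\csm(\gamma)\in A_*M$. This class is additive in $\gamma$, commutes with proper push-forward, and satisfies $\csm(\one_M)=c(TM)\cap[M]$ for $M$ smooth. On smooth varieties we omit the cap product with the fundamental class.

We need one standard consequence of these properties \cite{Alu99}, \cite[Proposition~15.3]{GP02}:
\begin{equation}\label{eq-log}
\csm(\one_\Ucal)=\sum_{i=0}^n(-1)^i\,\pi_*c_i(\Omega)\qquad\in A_*\PP^n.
\end{equation}
We recall the argument. Put $b_j=[B_j]$. On $X$ we have $\one_{X\setminus B}=\sum_I(-1)^{\#I}\one_{B_I}$, and the normal bundle of $B_I$ is the restriction of $\bigoplus_{j\in I}\Ocal(B_j)$. Therefore
\[
\csm(\one_{X\setminus B})=c(TX)\sum_I\prod_{j\in I}\frac{-b_j}{1+b_j}=\frac{c(TX)}{\prod_j(1+b_j)}=c(\Omega^\vee).
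\]
The last equality comes from the residue sequence $0\to\Omega_X^1\to\Omega\to\bigoplus_j\Ocal_{B_j}\to0$. Since $\pi_*\one_{X\setminus B}=\one_\Ucal$, we obtain \eqref{eq-log}.

We also use two facts about a smooth variety $M$.
\begin{enumerate}
\item[(a)] If a section of a rank $n$ bundle on $M$ has a zero scheme of pure codimension $n$, then the class of that scheme is the top Chern class of the bundle \cite[Example~3.2.16]{Ful98}.
\item[(b)] For $S\subset M$ closed, the sequence $A_jS\to A_jM\to A_j(M\setminus S)\to0$ is exact \cite[Proposition~1.8]{Ful98}.
\end{enumerate}

\subsection{Main result}
\label{subsection-main}

\begin{proof}[Proof of \eqref{eq-main}]
On the open set $(X\times\PP^n)\setminus Z_B$, the zero scheme of $\omega$ is $Z_\Ucal$. By Lemma~\ref{lemma-graph} it is reduced and irreducible of codimension $n$. So (a) and (b) give
\[
\sum_{i=0}^n c_i(\Omega)\,\eta^{n-i}=c_n\big(\Omega\boxtimes\Ocal(1)\big)=[\overline{Z_\Ucal}]+R\qquad\in A_n(X\times\PP^n),
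\]
where $R$ is an $n$-cycle supported on $Z_B$. Now apply $\Pi_*$. By Lemma~\ref{lemma-graph}, $\Pi$ maps $\overline{Z_\Ucal}$ birationally onto $\Gamma$. By Lemma~\ref{lemma-boundary}, $\Pi_*R=0$. Hence
\[
\sum_{i=0}^n\pi_*c_i(\Omega)\,\eta^{n-i}=[\Gamma]\qquad\in A_n(\PP^n\times\PP^n).
\]
Comparing with \eqref{eq-multidegrees} we get $\pi_*c_i(\Omega)=d_i\,[\PP^{n-i}]$ for all $i$, and \eqref{eq-log} becomes \eqref{eq-main}.
\end{proof}

\subsection{The Segre class formulation}
\label{subsection-segre}

The passage from \eqref{eq-main} to \eqref{eq-segre} is a formal computation due to Aluffi \cite[Proposition~3.1]{Alu03}, which we include for completeness. For a class $a=\sum_j a_j\in A_*\PP^n$, with $a_j$ of codimension $j$, one sets
\[
a^\vee=\sum_j(-1)^ja_j,\qquad a\otimes\Ocal(D)=\sum_j\frac{a_j}{(1+kh)^j}.
\]

\begin{proof}[Proof of \eqref{eq-segre}]
The first projection $\sigma\colon\Gamma\to\PP^n$ is the blow-up of $\Tcal(D)$, and its exceptional divisor $E$ has class $kh-\eta$ \cite[\S4.4]{Ful98}. By \cite[Corollary~4.2.2]{Ful98},
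\[
s(\Tcal(D),\PP^n)=\sum_{j\geq1}(-1)^{j-1}\sigma_*(E^j),
\qquad\text{so}\qquad
s(\Tcal(D),\PP^n)^\vee=-\sum_{j\geq1}\sigma_*(E^j).
\]
The right-hand side of \eqref{eq-segre} is therefore
\[
\sum_{j\geq0}\frac{\sigma_*(E^j)}{(1+kh)^{j+1}}
=\sigma_*\frac{[\Gamma]}{1+kh-E}
=\sigma_*\frac{[\Gamma]}{1+\eta}
=\sum_{i=0}^n(-1)^id_i\,[\PP^{n-i}],
\]
which equals $\csm(\one_\Ucal)$ by \eqref{eq-main}. Both parts of Theorem~\ref{thm-main} are now proved.
\end{proof}

\section{Applications}
\label{section-applications}

\subsection{The degree of the toric polar map}

The degree of $\csm(\one_\Ucal)$ is the Euler characteristic of $\Ucal$, and $d_n=\deg T_f$. Moreover, $\Ucal$ depends only on the reduced polynomial $f_{\mathrm{red}}$. As observed in \cite{FMS22}, Theorem~\ref{thm-main} thus contains the following.

\begin{corollary}
We have $\deg T_f=(-1)^n\euler(\Ucal)$, and replacing $f$ by $f_{\mathrm{red}}$ changes none of the multidegrees.
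\end{corollary}

\subsection{Smooth very affine varieties}

Our argument also proves Huh's formula \cite[Theorem~2]{Huh13} without the sch\"on hypothesis. This is the smooth case of \cite[Theorem~1.3]{MRWW22}, which is the input to the proof in \cite{FMS22}. Here we view $(\C^*)^N$ as $\PP^N\setminus\Hcal$, with $\Hcal=V(x_0\dotsb x_N)$ and coordinates $z_i=x_i/x_0$.

\begin{proposition}
Let $U\subset(\C^*)^N$ be a smooth irreducible closed subvariety of dimension $n<N$. Let $\mathfrak X\subset\PP^N\times\PP^{N-1}$ be the closure of the set of pairs $(x,y)$ such that $x\in U$ is a zero of the form $\omega_y=\sum_{i=1}^Ny_i\,d\log z_i|_U$. If
\[
[\mathfrak X]=\sum_{i=0}^n v_i\,[\PP^{n-i}\times\PP^{N-1-n+i}],
\]
then $\csm(\one_U)=\sum_{i=0}^n(-1)^iv_i\,[\PP^{n-i}]$ in $A_*\PP^N$.
\end{proposition}

\begin{proof}
Take a resolution $\pi\colon X\to\overline U\subset\PP^N$ which is an isomorphism over $U$ and for which $B=X\setminus U=\pi^{-1}(\Hcal)_{\mathrm{red}}$ has simple normal crossings. Define $\Omega$, $\Pi$ and $Z\subset X\times\PP^{N-1}$ as in Section~\ref{section-forms}. The forms $d\log z_i$ generate $\Omega^1_U$. So over $U$ the scheme $Z$ is a projective bundle, of total dimension $N-1$, and its closure maps birationally onto $\mathfrak X$.

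The $\PP^{N-1}$ parametrizes the invariant $1$-forms on the torus, so the construction does not depend on the numbering of $x_0,\dotsc,x_N$. The function $g=z_1\dotsb z_N$ is regular over the chart $x_0\neq0$ and vanishes there exactly along $B$. Also, $d\log g$ and the $d\log z_i$ are among the $\omega_y$. These are the only properties of $g$ and $\omega_y$ used in the proof of Lemma~\ref{lemma-boundary}. That proof now produces a $\PP^e\subset\PP^{N-1}$ disjoint from $W_x$, whence $\dim\Pi(Z_B)\leq N-2$.

As in \S\ref{subsection-main}, pushing forward the $(N-1)$-dimensional class $c_n(\Omega\boxtimes\Ocal(1))$ gives $[\mathfrak X]=\sum_i\pi_*c_i(\Omega)\,\eta^{n-i}$. Thus $\pi_*c_i(\Omega)=v_i\,[\PP^{n-i}]$. We conclude by \eqref{eq-log}, whose proof applies to $U$ unchanged.
\end{proof}

\end{document}
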